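\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathcal P}
\newcommand{\mA}{\mathcal A}
\newcommand{\mt}{\mathcal T}
\newcommand{\mb}{\mathbf 1}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the mean-field limit]{A short proof of the mean-field limit for alignment models with sharp sensitivity regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Choi, Hauray and Salem on the mean-field limit of the Cucker-Smale model with sharp, velocity dependent sensitivity regions. All the errors caused by the discontinuity of the interaction are controlled at once by the phase space distance to the set where it jumps. Two elementary lemmas on this distance reduce the theorem to the method of characteristics and Gronwall's inequality. Two of the original assumptions are not needed. The same lemmas give the estimate in every Wasserstein distance $d_p$, $1\le p\le\infty$, and the local well-posedness of the kinetic equation.
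\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with swarms in which each individual aligns its velocity with those of the neighbors it perceives. The perceived neighbors are described by a sensitivity region $K(v)\subset\R^d$ depending on the velocity of the observer, for instance a vision cone. Writing $\chi(x,v):=\mb_{K(v)}(x)$, this version of the Cucker-Smale model \cite{CS} reads
\begin{equation}\label{ode}
\dot X^i=V^i,\qquad \dot V^i=\sum_{j\ne i}m_j\,\chi(X^i-X^j,V^i)\,(V^j-V^i),\qquad i=1,\dots,N,
\end{equation}
where the masses $m_j>0$ add up to one. Its continuum counterpart is the kinetic equation
\begin{equation}\label{kin}
\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot(F(f)f)=0,\qquad
F(g)(x,v):=\int_{\R^{2d}}\chi(x-x',v)(v'-v)\,g(x',v')\,dx'dv'.
\end{equation}

Since $\chi$ is discontinuous, Dobrushin's stability estimate \cite{Dob} does not apply, and \eqref{ode} has to be read as a differential inclusion \cite{Fil}. Carrillo, Choi, Hauray and Salem \cite[Theorem 2.3]{CCHS} proved that the $1$-Wasserstein distance between a bounded solution of \eqref{kin} and the empirical measure of the particles nevertheless grows at most exponentially, uniformly in $N$. Their work builds on Hauray's weak-strong estimate for the one dimensional Vlasov-Poisson equation \cite{Hau}. Choi and Salem later treated models with noise under the same assumptions on $K$, working in $d_\infty$ \cite{ChS1} and in $d_1$ \cite{ChS2}.

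The proof in \cite{CCHS} changes the arguments of $\chi$ one at a time. This produces three discontinuous error terms: one for the positions, one for the velocity in $K(v)$, and one for the value selected by the differential inclusion. Each has its own geometric estimate, and the third uses an additional assumption on $K$. That proof also needs an optimal transport map for $d_1$ at every time. Finally, it takes the velocity support and the Lagrangian representation of $f$ from a well-posedness theory built by a double mollification.

Our observation is that the three errors need not be separated. Let $D$ be the distance, \emph{in phase space}, to the discontinuity set of $\chi$. A perturbation of size less than $D$ cannot change the weight of an interaction, whichever variables it affects and whichever value the inclusion selects. The only geometric task left is to bound the volume of $\{D\le r\}$. After that we follow a single coupling from time zero. We need no calculus of enlarged and reduced sets, no optimal map and no regularized equation, and we use no result of \cite{CCHS}.

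The other ingredients are known. Following a coupling along trajectories goes back to \cite{Dob}, and we write it with an independent copy as in \cite{Szn,Hau}. The splitting \eqref{rope} below, in which each half is integrated in a different variable, is the so-called rope argument of \cite{Hau}, also used in \cite[Lemma 2.2 and Section 3]{CCHS}.

Section 2 contains the setting, the statement and the two lemmas on $D$. The theorem is proved in Section 3. Section 4, which is not needed for that proof, derives from the same lemmas the estimate in $d_p$ and the well-posedness theorem of \cite{CCHS}.

\section{Preliminaries \& Main Result}

Points of $\R^{2d}$ are written $z=(x,v)$, $Z=(X,V)$, and similarly with primes. We use $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $B_R$ for the ball of radius $R$ in $\R^d$. The distance $d_p(\mu,\nu)$ is the infimum of $\|z-Z\|_{L^p}$ over all couplings, that is, over all pairs of random variables $z,Z$ with laws $\mu,\nu$.

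\subsection{Sensitivity Regions: Hypotheses}
We assume that there are closed sets $\Theta(v)\subset\R^d$ and a constant $\kappa>0$ such that, for all $v,w\in\R^d$,
\begin{itemize}
\item[$(i)$] $\pa K(v)\subset\Theta(v)$;
\item[$(ii)$] $|\{x:\dist(x,\Theta(v))\le\e\}|\le\kappa\e$ for $0<\e<1$;
\item[$(iii)$] if $x$ belongs to exactly one of $K(v)$ and $K(w)$, then $\dist(x,\Theta(v))\le\kappa|v-w|$.
\end{itemize}
These are the conditions {\bf (H2)}-$(i)$, $(ii)$, $(iii)$ of \cite{CCHS}. We do not need the other two assumptions made there, namely the global compactness {\bf (H1)} of $K$ and the Lipschitz dependence {\bf (H2)}-$(iv)$ of $\Theta(v)$ on $v$.

\subsection{Particle System: Notion of Solution}
Let $\mA(z)\subset[0,1]$ be the convex hull of all limits of $\chi(z_n)$ along sequences $z_n\to z$. In particular $\chi(z)\in\mA(z)$. As in \cite{CCHS}, a solution of the particle system is a family of absolutely continuous curves $Z^i_t=(X^i_t,V^i_t)$ such that, for a.e. $t$,
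\begin{equation}\label{incl}
\dot X^i=V^i,\qquad \dot V^i=\sum_{j=1}^Nm_j\alpha_{ij}(V^j-V^i)\quad\mbox{for some }\alpha_{ij}\in\mA(X^i-X^j,V^i).
\end{equation}
The term $j=i$ vanishes and is included for convenience. The empirical measure is $\mu^N_t:=\sum_im_i\delta_{Z^i_t}$.

\subsection{Kinetic Equation: Weak Solutions}
A weak solution of \eqref{kin} on $[0,T]$ is a distributional solution $f\in L^\infty((0,T)\times\R^{2d})$, with initial datum $f_0$, such that the $f_t$ are probability densities with uniformly bounded first moments. The field $b_t(z):=(v,F(f_t)(z))$ then satisfies $|b_t(z)|\le c(1+|v|)$, so that $bf$ is integrable. As usual, $t\mapsto f_t$ denotes the narrowly continuous representative \cite[Lemma 8.1.2]{AGS}. The bounds on $f_t$ then hold for every $t$, and
\begin{equation}\label{weak}
\int\varphi f_t\,dz=\int\varphi f_0\,dz+\int_0^t\!\!\int\nabla\varphi\cdot b_s\,f_s\,dz\,ds,\qquad \varphi\in\mathcal C^\infty_c(\R^{2d}),\quad t\in[0,T].
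\end{equation}
We use the method of characteristics in the following standard form.

\begin{proposition}[{\cite[Proposition 8.1.8]{AGS}}]\label{char}
Let $b$ be a Borel vector field on $[0,T]\times\R^n$ which has at most linear growth and is locally Lipschitz in $z$, both uniformly in $t$. Let $\Phi_t$ be its flow. If a narrowly continuous curve of probability measures with bounded first moments solves $\pa_tf+\nabla\cdot(bf)=0$, then $f_t=\Phi_t\#f_0$ for all $t\in[0,T]$.
\end{proposition}

\subsection{Mean-Field Limit: Statement}
For $M,R>0$, let $\pp(M,R)$ be the set of probability densities on $\R^{2d}$ that are bounded by $M$ and vanish for $|v|>R$. We set
\[
\Lambda:=(1+\kappa)\max\{1,\kappa M|B_R|\}.
\]

\begin{theorem}\label{main}
Assume $(i)$--$(iii)$. Let $f$ be a weak solution of \eqref{kin} on $[0,T]$ such that $f_0$ vanishes for $|v|>R$, and let $M:=\|f\|_{L^\infty((0,T)\times\R^{2d})}$. Then every solution of \eqref{incl} satisfies
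\[
d_1(f_t,\mu^N_t)\le e^{Ct}\,d_1(f_0,\mu^N_0)\quad\mbox{for all }t\in[0,T],\qquad\mbox{where}\quad C:=3+8R\Lambda.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3]{CCHS}. The constant is independent of $T$, of $N$, of the masses and of the particle configuration. The statement in \cite{CCHS} displays only its dependence on $M$. The fixed data $d$, $\kappa$ and $R$ enter the constant there as well, see \cite[Proposition 2.3 and Section 3]{CCHS}.
\end{remark}

\subsection{Distance to the Discontinuities: Two Lemmas}
Let $\Gamma$ be the boundary of $\{\chi=1\}$ in $\R^{2d}$, and define
\[
D(z):=\dist(z,\Gamma)\in[0,\infty].
\]
Since balls are connected, $D(z)$ is the radius of the largest open ball centered at $z$ on which $\chi$ is constant. The first lemma holds with no assumption on $K$.

\begin{lemma}\label{pair}
Let $z,z',Z,Z'\in\R^{2d}$, $\ell:=|z-Z|$ and $\ell':=|z'-Z'|$. For every $\alpha\in\mA(X-X',V)$,
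\[
\big|\alpha\,(V'-V)-\chi(x-x',v)(v'-v)\big|\le\ell+\ell'+|v'-v|\,\mb_{\{D(x-x',v)\le\ell+\ell'\}}.
\]
\end{lemma}

\begin{proof}
The vector on the left equals
\[
\alpha\big[(V'-v')-(V-v)\big]+\big[\alpha-\chi(x-x',v)\big](v'-v),
\]
where $\alpha$ and $\chi$ lie in $[0,1]$. The points $(X-X',V)$ and $(x-x',v)$ are at most $\ell+\ell'$ apart. So if $D(x-x',v)>\ell+\ell'$, then $\chi$ equals $\chi(x-x',v)$ on a neighborhood of $(X-X',V)$, which forces $\alpha=\chi(x-x',v)$.
\end{proof}

The second lemma is the only place where $(i)$--$(iii)$ are used.

\begin{lemma}\label{vol}
Let $g\in\pp(M,R)$ and $r\ge0$. Then
\begin{align}
\int\mb_{\{D(x-x',v)\le r\}}\,g(z')\,dz'&\le\Lambda r\quad\mbox{for every }z,\label{row}\\
\int\mb_{\{D(x-x',v)\le r\}}\,g(z)\,dz&\le\Lambda r\quad\mbox{for every }z'.\label{col}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\dist(x,\Theta(v))>(1+\kappa)s$ and $|(y,w)-(x,v)|<s$. By $(i)$ the segment $[x,y]$ misses $\pa K(v)$, so $\chi(y,v)=\chi(x,v)$. Moreover $\dist(y,\Theta(v))>\kappa s>\kappa|v-w|$, so $\chi(y,w)=\chi(y,v)$ by $(iii)$. Thus $\chi$ is constant on the open ball of radius $s$ about $(x,v)$, that is, $D(x,v)\ge s$. This shows that
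\begin{equation}\label{geo}
\dist(x,\Theta(v))\le(1+\kappa)\,D(x,v).
\end{equation}
If $0<(1+\kappa)r<1$, then $(ii)$ gives $|\{x:D(x,v)\le r\}|\le\kappa(1+\kappa)r$ for every $v$. Both estimates follow by using $g\le M$ and integrating first in position, then in velocity over $B_R$. For larger $r$ they are trivial because $\Lambda r\ge1$, and the case $r=0$ follows by monotonicity.
\end{proof}

By \eqref{geo}, each slice $\{x:(x,v)\in\Gamma\}$ lies in the null set $\Theta(v)$, a special case already noted in \cite[Lemma 2.3]{CCHS}. Hence $F$ is unchanged if $\chi$ is replaced by the indicator of the interior of $\{\chi=1\}$, and the force fields below can be taken Borel.

\section{Mean-field limit: Proof}

$\diamond$ {\bf Step 1. The solution is carried by its flow.}
We first check that speeds stay below $R$. Let $\varphi(z):=(|v|-R)_+$ and $u(t):=\int\varphi f_t\,dz$, so that $u$ is bounded and $u(0)=0$. Smoothing and cutting off $\varphi$ gives test functions whose gradients are uniformly bounded and converge a.e., so \eqref{weak} holds for $\varphi$ by dominated convergence. For $|v|>R$ we have
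\[
\frac v{|v|}\cdot(v'-v)\le|v'|-|v|\le\varphi(z').
\]
Since $0\le\chi\le1$, this gives $\nabla\varphi\cdot b_s\le u(s)$, and hence $u(t)\le\int_0^tu(s)\,ds$. Therefore $u\equiv0$, that is, $f_t\in\pp(M,R)$ for all $t$.

Now let $g\in\pp(M,R)$. Clearly $|F(g)(z)|\le R+|v|$. Apply Lemma \ref{pair} with $Z'=z'$ and $\alpha=\chi(X-x',V)$, and integrate against $g(z')$. By \eqref{row},
\begin{equation}\label{lip}
|F(g)(Z)-F(g)(z)|\le\big(1+(R+|v|)\Lambda\big)\,|Z-z|.
\end{equation}
So Proposition \ref{char} applies, and $f_t=\Phi_t\#f_0$ with $\Phi_t$ the flow of $b$.

\medskip
$\diamond$ {\bf Step 2. The coupling.}
Let $(z_0,Z_0)$ be any coupling of $f_0$ and $\mu^N_0$. Choose a random label $I$ among the particles that start at $Z_0$, with probabilities proportional to their masses. Then $I=i$ with probability $m_i$, so that
\[
z_t:=\Phi_t(z_0)\qquad\mbox{and}\qquad Z_t:=Z^I_t
\]
have laws $f_t$ and $\mu^N_t$. Put $\ell_t:=|z_t-Z_t|$. We denote by primes an independent copy of these objects, and by $\E'$ the expectation over that copy alone. For a.e. $t$, the equations of motion are $\dot x=v$, $\dot X=V$ and
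\[
\dot v=\E'\big[\chi(x-x',v)(v'-v)\big],\qquad \dot V=\E'\big[\alpha_{II'}(V'-V)\big].
\]
By Step 1 and the continuity of the paths, almost surely $|v_t|,|v_t'|\le R$ for all $t$. Writing $D$ for $D(x-x',v)$, we obtain from Lemma \ref{pair} that the absolutely continuous function $t\mapsto\ell_t$ satisfies
\begin{equation}\label{diff}
\dot\ell\le|v-V|+|\dot v-\dot V|\le\E'\big[\,2\ell+\ell'+2R\,\mb_{\{D\le\ell+\ell'\}}\big]\qquad\mbox{for a.e. }t.
\end{equation}

\medskip
$\diamond$ {\bf Step 3. Conclusion.}
According to which of $\ell$ and $\ell'$ is larger, we have
\begin{equation}\label{rope}
\mb_{\{D\le\ell+\ell'\}}\le\mb_{\{D\le2\ell\}}+\mb_{\{D\le2\ell'\}}.
\end{equation}
Given $(z,Z)$, the number $\ell$ is fixed and $z'$ has law $f_t$. So the first term on the right has conditional expectation at most $2\Lambda\ell$, by \eqref{row}. Given $(z',Z')$, the second term has conditional expectation at most $2\Lambda\ell'$, by \eqref{col}. Integrating \eqref{diff} in time and taking expectations, we find
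\[
\E\,\ell_t\le\E\,\ell_0+(3+8R\Lambda)\int_0^t\E\,\ell_s\,ds.
\]
The function $\E\,\ell_t$ is bounded on $[0,T]$, since the first moments of $f_t$ and $\mu_t^N$ are. Gronwall's inequality yields
\[
d_1(f_t,\mu^N_t)\le\E\,\ell_t\le e^{Ct}\,\E\,\ell_0.
\]
Taking the infimum over the initial couplings proves Theorem \ref{main}.\qed

\section{Further extensions}

\subsection{Wasserstein Distances of Any Order}
It is explained in \cite[Remark 3.1]{CCHS} why the argument given there does not reach $d_p$ for $p>1$. In our notation, the weight $\ell^{p-1}$ prevents integrating the last term of \eqref{rope} in $z$. However, that term is needed only when $\ell\le\ell'$, and then the weight can be moved to the other copy.

\begin{theorem}\label{thm_p}
Under the assumptions of Theorem \ref{main}, and with the same constant $C$,
\[
d_p(f_t,\mu^N_t)\le e^{Ct}\,d_p(f_0,\mu^N_0)\qquad\mbox{for all }p\in[1,\infty],\ t\in[0,T].
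\]
\end{theorem}

\begin{proof}
Let $1<p<\infty$. We may assume that the right-hand side is finite, and we take a coupling with $\E\,\ell_0^p<\infty$. Since $\dot z$ and $\dot Z$ are bounded by a deterministic constant, $\E\,\ell_t^p$ is bounded on $[0,T]$. We replace \eqref{rope} by
\[
\ell^{p-1}\,\mb_{\{D\le\ell+\ell'\}}\le\ell^{p-1}\,\mb_{\{D\le2\ell\}}+(\ell')^{p-1}\,\mb_{\{D\le2\ell'\}}.
\]
Conditioning as in Step 3, each term on the right has expectation at most $2\Lambda\,\E\,\ell^p$. Also $\E[\ell^{p-1}\ell']\le\E\,\ell^p$ by H\"older's inequality. Multiplying \eqref{diff} by $p\ell^{p-1}$, we thus get
\[
\E\,\ell_t^p\le\E\,\ell_0^p+pC\int_0^t\E\,\ell_s^p\,ds,\qquad\mbox{whence}\qquad\|\ell_t\|_{L^p}\le e^{Ct}\|\ell_0\|_{L^p}.
\]
Letting $p\to\infty$ extends the last inequality to $p=\infty$. It remains to take the infimum over the couplings.
\end{proof}

\subsection{Kinetic Equation: Local Well-posedness}
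Finally we recover \cite[Theorem 2.2]{CCHS}. With the two lemmas, the fixed point scheme used for Lipschitz kernels \cite{Dob,CCR} applies without regularization.

\begin{theorem}
Assume $(i)$--$(iii)$. Let $f_0$ be a bounded probability density with finite first moment which vanishes for $|v|>R$. Then \eqref{kin} has a unique weak solution $f$ on some interval $[0,T]$. It vanishes for $|v|>R$ and is carried by its flow. If $\tilde f$ is another weak solution on $[0,T]$ whose initial datum is compactly supported in velocity, then
\[
d_1(f_t,\tilde f_t)\le e^{Ct}\,d_1(f_0,\tilde f_0)\qquad\mbox{for }t\in[0,T],
\]
where $C$ is the constant associated with $f$ in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Step 1 of Section 3 applies to both $f$ and $\tilde f$. Steps 2 and 3 remain valid with $Z_t:=\tilde\Phi_t(Z_0)$, where $\tilde\Phi$ is the flow of $\tilde f$, and with $\chi(X-X',V)$ in place of $\alpha_{II'}$. This proves everything except existence.

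Take $M:=2\|f_0\|_{L^\infty}$ and $L:=2+2R\Lambda$, and define $T$ by $e^{2dLT}=2$. Let $\mathcal X$ be the set of $d_1$-continuous curves $g:[0,T]\to\pp(M,R)$ with finite first moments. It is nonempty, and complete for the distance $\sup_td_1(g_t,h_t)$. For $g\in\mathcal X$, let $\Phi^g$ be the flow of $(v,F(g_t))$ and put $(\mt g)_t:=\Phi^g_t\#f_0$.

The slab $S:=\{|v|\le R\}$ is forward invariant, because $v\cdot F(g_t)\le0$ for $|v|\ge R$. On $S$ the field is bounded, and it is $L$-Lipschitz by \eqref{lip}. So the restriction of $\Phi^g_t$ to $S$ has an $e^{Lt}$-Lipschitz inverse, which gives $(\mt g)_t\le e^{2dLt}\|f_0\|_{L^\infty}\le M$. Hence $\mt$ maps $\mathcal X$ into itself.

Let $g,h\in\mathcal X$. Apply Lemma \ref{pair} with $Z=z$, with $(z',Z')$ any coupling of $g_t$ and $h_t$, and with $\alpha=\chi(x-X',v)$. Integrating in $z$ by means of \eqref{col}, we get
\[
\int|F(g_t)-F(h_t)|\,(\mt h)_t\,dz\le(1+2R\Lambda)\,d_1(g_t,h_t).
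\]
Therefore $q(t):=\int|\Phi^g_t-\Phi^h_t|\,f_0\,dz$ satisfies $q(t)\le L\int_0^t\big(q(s)+d_1(g_s,h_s)\big)\,ds$, and so
\[
d_1\big((\mt g)_t,(\mt h)_t\big)\le q(t)\le(e^{LT}-1)\sup_sd_1(g_s,h_s).
\]
As $e^{LT}-1\le\sqrt2-1$, the map $\mt$ is a contraction. Its fixed point satisfies \eqref{weak} by the chain rule.
\end{proof}

\end{document}
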